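\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\fox}[2]{\tfrac{\partial #1}{\partial #2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

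\begin{document}

\title{Integral covers of finite groups and the epimorphism problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl and L\"oh conjectured that no algorithm decides whether a given finitely presented group maps onto a given virtually abelian group. We disprove this conjecture. We also show that the problem is \NP-complete if the target is given as an extension of a finite group $H$ with a lattice. Our approach is an integral version of the method of Dietrich and Hulpke for lifting an epimorphism onto $H$ through a universal cover of $H$. It leads to a question about surjections between $\Z H$-lattices, which we answer by comparing homogeneous components and by using reduced norms. We complement this by proving that the epimorphism problem is \NP-hard for every fixed finitely generated non-abelian target. Thus, for a fixed finite or virtually abelian target, the problem can be solved in polynomial time if the target is abelian, and is \NP-complete otherwise.
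\end{abstract}

\maketitle

\section{Introduction}

\noindent Much of what can be computed about a finitely presented group $G$ comes from its quotients. The underlying decision problem is the \emph{epimorphism problem}: given $G$ and a target group $E$, is there a surjective homomorphism $G\to E$? For finite targets this is decided by exhaustive search, and for abelian targets by a Smith normal form. For nilpotent targets, Remeslennikov \cite{Rem} proved that it is undecidable.

Friedl \& L\"oh \cite{FL} studied the class that combines the two easy cases, the finitely generated virtually abelian groups; it contains, for example, all crystallographic groups. They gave algorithms for virtually cyclic targets and for direct products of an abelian and a finite group. In general they were led to a problem about integer matrices that resembles Remeslennikov's, and they conjectured that the epimorphism problem onto virtually abelian groups is undecidable \cite[Conjecture~1.5]{FL}. Elder, Shen \& Wei\ss\ \cite{ESW1} added a third decidable class, consisting of semidirect products in which the finite group acts by $\pm1$, and proved that the problem is \NP-complete for all three classes. They restate the conjecture as open in \cite[Conjecture~8.1]{ESW1}.

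We approach the problem as a lifting problem. Dietrich \& Hulpke \cite{DH} lift an epimorphism $\varphi\colon G\to H$ onto a finite group to extensions of $H$ with finite modules. They form a universal cover of $H$ from Gasch\"utz's relation module \cite{Ga}, describe it by Fox derivatives, factor out the relators of $G$, and treat one homogeneous component at a time. A virtually abelian group is an extension of a finite group $H$ with a lattice $A$, and we follow the same steps over $\Z$. The cover yields a lattice $L$, and the lifts of $\varphi$ yield a set of homomorphisms $L\to A$ in which we have to find a surjection. This set is a union of congruence classes in the group of \emph{all} module homomorphisms $L\to A$, and for this reason the search is decidable.

\subsection{Main results}
Our first result disproves the conjecture of Friedl and L\"oh.

\begin{theorem}\label{thmDec}
There is an algorithm that takes finite presentations of a group $G$ and of a virtually abelian group $E$, decides whether there is an epimorphism $G\to E$, and returns one if it exists.
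\end{theorem}

To measure complexity, we describe the target by \emph{extension data}: the multiplication table of a finite group $H$, integer matrices for an action of $H$ on a free abelian group $A$ of finite rank, and the values of a normalised $2$-cocycle $H\times H\to A$. Integers are written in binary, and the relators of $G$ are written as words. Every finitely generated virtually abelian group is described by some extension data.

\begin{theorem}\label{thmNP}
It is \NP-complete to decide, given a finite presentation of $G$ and extension data for $E$, whether there is an epimorphism $G\to E$.
\end{theorem}

Here $H$, the rank of $A$, the action and the cocycle are all unrestricted. Both theorems are proved in Section~\ref{secAlg}. They rest on a criterion for the existence of a surjection (Theorem~\ref{thmCrit}) and on short certificates for lattice isomorphisms (Proposition~\ref{propIso}).

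For a fixed group $E$, let $\Epi(E)$ be the problem of deciding whether a given finitely presented group maps onto $E$. It is well known that $\Epi(E)$ can be solved in polynomial time if $E$ is finitely generated abelian, see \cite[Proposition~C]{ESW2}. In Section~\ref{secHard} we show that every other target is hard.

\begin{theorem}\label{thmHard}
If $E$ is a finitely generated non-abelian group, then $\Epi(E)$ is \NP-hard.
\end{theorem}

By Theorems~\ref{thmNP} and~\ref{thmHard}, the problem $\Epi(E)$ is \NP-complete for every non-abelian finite group $E$, and more generally for every non-abelian finitely generated virtually abelian group.

\subsection{Comparison with other work}
Theorem~\ref{thmNP} extends the results of \cite{FL,ESW1} from three special classes, in which $H$ acts on $A$ through a group of order at most $2$, to all virtually abelian groups. For fixed finite targets, \NP-hardness was known for non-abelian simple groups by Kuperberg \& Samperton \cite{KS}, and dihedral targets are treated in \cite{ESW1,ESW2}. Goldmann \& Russell \cite{GR} proved that solving systems of equations over a non-abelian finite group is \NP-complete. Their equations contain constants, which are not available in the epimorphism problem.

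Apart from \cite{DH}, we use the following earlier ideas. A translation of the epimorphism problem into linear algebra already appears in \cite{FL}. The principle that a surplus of multiplicity removes global obstructions is classical in the theory of genera of lattices, see Jacobinski \cite{Jac} and \cite[\S31]{CR}, and a related principle underlies the work of Linnell \& Warhurst \cite{LW} on generators of polycyclic groups. Lemma~\ref{lemSurplus} is a version with congruence conditions. Isomorphism of lattices is decidable by Grunewald \& Segal \cite{GS}, and Bley, Hofmann \& Johnston \cite{BHJ} give algorithms based on reduced norms. We need, in addition, a congruence condition and certificates of polynomial size; for the latter we round against cyclotomic units, as in \cite{CDPR}. Our first hardness reduction is modelled on the use of low-rank moment matrices in hardness proofs, as in Khot \& Saket \cite{KhS}. Both reductions use commutators as conjunctions, as in Barrington \cite{Bar}.

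\subsection{Notation}
Throughout, $H$ is a finite group of order $h$. Modules are left modules, and $[a,b]=a^{-1}b^{-1}ab$. A \emph{lattice} is a $\Z H$-module that is free of finite rank over $\Z$. For a lattice $A$ and a subring $S\leq\Q$ we write $SA=S\otimes A$. We abbreviate $\Hom_{\Z H}$ and $\End_{\Z H}$ to $\Hom_H$ and $\End_H$. An object is \emph{small} if its bit size is bounded by a fixed polynomial in the size of the input. Hermite and Smith normal forms, with their transformation matrices, can be computed in polynomial time \cite{KB}. We use this without comment to solve linear systems over $\Z$ and to find bases of kernels, images and groups of homomorphisms.

\section{The integral cover and the set of lifts}\label{secCover}

\noindent Let $E$ be an extension of $H$ with a lattice $A$, and let $\pi\colon E\to H$ be the projection. Let $G$ be a finitely presented quotient of the free group $F$ on $x_1,\ldots,x_e$. We fix an epimorphism $\varphi\colon G\to H$ with kernel $N$, and denote by $M$ the kernel of the induced map $\psi\colon F\to H$. A \emph{lift} of $\varphi$ is a homomorphism $\lambda\colon G\to E$ with $\pi\lambda=\varphi$.

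The $p$-cover of \cite{DH} is the quotient of $F/M'$ by the $p$-th powers of the elements of $M/M'$. We work with $F/M'$ itself, the \emph{integral cover} of $H$. Its kernel $M/M'$ is a lattice with a basis of $1+(e-1)h$ Schreier generators, each of length less than $2h$. Factoring out the submodule generated by the relators of $G$ gives the module $N/N'$.

\begin{definition}\label{defL}
Let $L$ be the quotient of $N/N'$ by its torsion subgroup. The restriction of a lift $\lambda$ to $N$ induces a map $f_\lambda\in\Hom_H(L,A)$. We write $\calC_\varphi$ for the set of all these maps $f_\lambda$; it may be empty.
\end{definition}

\begin{lemma}\label{lemLifts}
With this notation, the following hold.
\begin{enumerate}
\item[a)] A lift $\lambda$ is surjective if and only if $f_\lambda$ is surjective.
\item[b)] We have $\calC_\varphi+h\Hom_H(L,A)=\calC_\varphi$.
\item[c)] Given $G$, $\varphi$ and extension data for $E$, one can compute $L$ and test membership in $\calC_\varphi$ in polynomial time.
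\end{enumerate}
\end{lemma}

\begin{proof}
a) This follows from $\lambda(G)A=E$ and $\lambda(G)\cap A=\lambda(N)$.

b) Let $f\in\Hom_H(L,A)$, considered as a map on $N$. Choose a preimage $t_g\in G$ of each $g\in H$, and define
\[
d\colon G\to A,\qquad d(x)=\sum\nolimits_{g\in H} f\bigl(x\,t_g\,t_{\varphi(x)g}^{-1}\bigr).
\]
The identity
\[
xy\,t_g\,t_{\varphi(xy)g}^{-1}=x\bigl(y\,t_g\,t_{\varphi(y)g}^{-1}\bigr)x^{-1}\cdot\bigl(x\,t_{\varphi(y)g}\,t_{\varphi(xy)g}^{-1}\bigr)
\]
shows that $d(xy)=d(x)+\varphi(x)d(y)$. Moreover, $d(x)=hf(x)$ for $x\in N$. Thus, if $\lambda$ is a lift, then $x\mapsto d(x)\lambda(x)$ is a lift that induces $f_\lambda+hf$.

c) Reidemeister--Schreier rewriting gives the action of $H$ on $M/M'$ and the coordinates of the relators. A Smith normal form then gives $L$ and the projection $M\to L$, $w\mapsto\bar w$. Let $s_j\in E$ be the preimage of $\psi(x_j)$ with $A$-coordinate $0$. The homomorphisms $F\to E$ over $\psi$ are the maps $\lambda_a\colon x_j\mapsto a_js_j$ with $a=(a_1,\ldots,a_e)\in A^e$. The map $w\mapsto\lambda_a(w)\lambda_0(w)^{-1}$ is the crossed homomorphism $F\to A$ with values $a_j$ on the generators, so it is given by the left Fox derivatives of $w$, see \cite{Fox}. Hence $\lambda_a$ agrees on $M$ with $w\mapsto f(\bar w)$ if and only if
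\begin{equation}\label{eqFox}
\lambda_0(w)+\sum\nolimits_{j=1}^e\psi\bigl(\fox{w}{x_j}\bigr)a_j=f(\bar w)
\end{equation}
for all Schreier generators $w$. In this case $\lambda_a$ kills the relators of $G$, because these map to $0$ in $L$. Thus $f\in\calC_\varphi$ if and only if the small linear system \eqref{eqFox} has a solution $a\in A^e$.
\end{proof}

\section{Surjections between lattices}\label{secSurj}

\noindent By Lemma~\ref{lemLifts}, we have to decide whether a congruence class in $\Hom_H(L,A)$ contains a surjection. We first show that a homogeneous component causes no obstruction at primes not dividing $h$ if it is larger in $\Q L$ than in $\Q A$.

\subsection{Components with a surplus}
We set $m=2h$ and $S=\Z[1/m]$; the factor $2$ only ensures that $m>1$. An \emph{$SH$-lattice} is an $SH$-module that is free of finite rank over $S$. By Maschke's averaging argument, $SH$-lattices are projective. In particular, if $U$ is an $SH$-lattice and $V\leq\Q U$ is a $\Q H$-submodule, then $U\cap V$ is a direct summand of $U$. For $SH$-lattices $U$ and $B$, we call an additive subgroup $X\leq\Hom_H(U,B)$ \emph{full} if every $g\in\Hom_H(U,B)$ satisfies $m^jg\in X$ for some $j\geq0$.

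\begin{lemma}\label{lemSurplus}
Let $U$ and $B$ be $SH$-lattices such that every simple constituent of $\Q B$ has strictly larger multiplicity in $\Q U$ than in $\Q B$. If $X\leq\Hom_H(U,B)$ is full, then every coset $f+X$ contains a surjection.
\end{lemma}

\begin{proof}
We use induction on the rank of $B$, the case $B=0$ being trivial.

Suppose first that $\Q B$ is simple. Write $U=U_1\oplus U_2\oplus U_3$ with $\Q U_1\cong\Q U_2\cong\Q B$. Some element of $X$ is non-zero on $U_1$, so we may assume that $f(U_1)\neq0$. Then $B/f(U_1)$ is finite, of order coprime to $m$. Let $q$ be the product of the primes dividing this order. For each prime $p\mid q$, the modules $U_2/pU_2$ and $B/pB$ are semisimple, and they have the same composition factors by the Brauer--Nesbitt Theorem. Hence $U_2/qU_2\cong B/qB$. Since $U_2$ is projective, this isomorphism is induced by a homomorphism $k\colon U_2\to B$.

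Let $g\colon U\to B$ be equal to $k-f$ on $U_2$ and to $0$ on $U_1\oplus U_3$. Choose $j$ with $m^jg\in X$ and $m^j\equiv1\bmod q$. The image $B_0$ of $f+m^jg$ contains $f(U_1)$ and satisfies $B_0+qB=B$. Since a power of $q$ annihilates $B/B_0$, it follows that $B_0=B$.

If $\Q B$ is not simple, write $B=B_1\oplus B_2$ with non-zero summands, and $f=(f_1,f_2)$. Each subgroup $X_i=X\cap\Hom_H(U,B_i)$ is full in $\Hom_H(U,B_i)$. By induction, after adding an element of $X_1$ we may assume that $f_1$ is surjective. Its kernel $U_0$ is a direct summand of $U$ with complement isomorphic to $B_1$. Thus $U_0$ and $B_2$ satisfy the hypothesis on multiplicities, and the restrictions to $U_0$ of the elements of $X_2$ form a full subgroup of $\Hom_H(U_0,B_2)$. By induction, after adding an element of $X_2$ we have $f_2(U_0)=B_2$; this does not change $f_1$. Now $f(U)$ contains $B_2$ and projects onto $B_1$.
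\end{proof}

\subsection{A criterion for surjections}

\begin{definition}
For lattices $L$ and $A$, let $\eps\in\Q H$ be the sum of the primitive central idempotents whose simple module has the same multiplicity in $\Q L$ and in $\Q A$. For $f\in\Hom_H(L,A)$ we denote by $f_\eps\colon\eps L\to\eps A$ the induced map.
\end{definition}

Note that $\eps L\leq\Q L$ and $\eps A\leq\Q A$ are lattices of equal rank, and that $h\eps\in\Z H$.

\begin{theorem}\label{thmCrit}
Let $L$ and $A$ be lattices, and let $\calC\subseteq\Hom_H(L,A)$ be a union of cosets of $m\Hom_H(L,A)$. Then $\calC$ contains a surjection if and only if it contains a map $f$ such that
\begin{enumerate}
\item[(i)] $f(L)+mA=A$, and
\item[(ii)] the coset $f_\eps+m^2\Hom_H(\eps L,\eps A)$ contains an isomorphism.
\end{enumerate}
Both conditions depend only on the class of $f$ modulo $m^2\Hom_H(L,A)$.
\end{theorem}

\begin{proof}
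The last claim is clear. If $f$ is surjective, then (i) holds, and $f_\eps$ is a surjection between lattices of equal rank, hence an isomorphism.

Conversely, let $f\in\calC$ satisfy (i), and let $f_\eps+m^2v$ be an isomorphism. Since $m\eps A\leq A$, the formula $g(x)=mv(\eps x)$ defines an element of $\Hom_H(L,A)$. Replacing $f$ by $f+mg\in\calC$ preserves (i), so we may assume that $f_\eps$ is an isomorphism.

Since $\eps\in SH$, we have decompositions
\[
SL=\eps SL\oplus U\quad\text{and}\quad SA=\eps SA\oplus B,
\]
where $U=(1-\eps)SL$ and $B=(1-\eps)SA$. By (i), the cokernel of $f$ is finite, so $\Q A$ is a quotient of $\Q L$. The definition of $\eps$ now shows that $U$ and $B$ satisfy the hypothesis of Lemma~\ref{lemSurplus}. Let $X$ consist of the maps $U\to B$ induced by those $k\in m\Hom_H(L,A)$ with $k_\eps=0$. This subgroup is full: a homomorphism $U\to B$ extends by zero to $SL$, and after multiplication by a suitable power of $m$ it maps $L$ into $mA$.

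By Lemma~\ref{lemSurplus}, there is such a $k$ for which $f+k\in\calC$ maps $U$ onto $B$. It also maps $\eps SL$ onto $\eps SA$, so $A/(f+k)(L)$ is annihilated by a power of $m$. Since $f+k$ satisfies (i), this quotient is trivial.
\end{proof}

\section{Isomorphisms in a congruence class}\label{secIso}

\noindent In this section we show that condition (ii) of Theorem~\ref{thmCrit} has certificates that can be checked in polynomial time. We do not bound the size of an isomorphism in the given class. Instead, we certify its existence through reduced norms.

\subsection{The endomorphism algebra}\label{secEnd}
We recall some standard facts, see \cite{CR,Rei}. Let $A$ be a lattice, and let $\chi$ be an irreducible complex character of $H$ that occurs in $\C\otimes A$ with multiplicity $n\geq1$. Let $\eps_\chi$ be the corresponding primitive central idempotent of $\Q H$, and set
\[
\calO=\eps_\chi\End_H(A)\quad\text{and}\quad D=\Q\calO.
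\]
Then $\calO$ is an order in $D$, and $D$ is central simple of dimension $n^2$ over the character field $K=\Q(\chi)$. We have $K\leq\Q(\zeta)$, where $\zeta$ is a primitive $h$-th root of unity, and the ring of integers of $K$ is $R=K\cap\Z[\zeta]$. An element $x\in K$ acts on $\Q A$ as
\[
\frac{\chi(1)}{h}\sum\nolimits_{g\in H}\Tr_{K/\Q}\bigl(x\chi(g^{-1})\bigr)\,g,
\]
which shows that $hR\subseteq\calO$. We write $\nu\colon D\to K$ for the reduced norm. It maps $\calO$ into $R$, and elements that are congruent modulo $c\calO$, where $c\in\Z$, have reduced norms that are congruent modulo $cR$. The determinant of $\gamma\in D$ on $\eps_\chi\Q A$ is
\begin{equation}\label{eqDet}
\det\gamma=\Nm_{K/\Q}(\nu(\gamma))^{\chi(1)}.
\end{equation}
A subscript $p$ denotes $p$-adic completion. If $p\nmid h$, then $(\Z H)_p$ is a maximal order, and so is $\calO_p$; in particular, $\nu(\calO_p^\times)=R_p^\times$.

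We call $\chi$ \emph{symplectic} if its Frobenius--Schur indicator is $-1$. In this case $K$ is totally real and $D$ ramifies at every real place; otherwise $D$ ramifies at no real place. We call $\chi$ \emph{exceptional} if it is symplectic and $n=2$, that is, if $D$ is a totally definite quaternion algebra. In our situation, the Hasse--Schilling--Maass Theorem \cite[Theorem~33.15]{Rei} and the Strong Approximation Theorem \cite[Theorem~7.12]{PR} read as follows.

\begin{theorem}\label{thmEichler}
With the previous notation, the following hold.
\begin{enumerate}
\item[a)] If $\chi$ is symplectic, then $\nu(D^\times)$ is the group of totally positive elements of $K$. Otherwise, $\nu(D^\times)=K^\times$.
\item[b)] If $\chi$ is not exceptional, then the elements of reduced norm $1$ in $D$ are dense in the group of elements of reduced norm $1$ in the finite adele ring of $D$.
\end{enumerate}
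\end{theorem}

The next two lemmas are consequences of standard results in number theory; we prove them in Appendix~\ref{app}.

\begin{lemma}\label{lemNorm}
Suppose $\chi$ is not exceptional. Let $b$ be a positive multiple of $h$, and let $\delta\in R$ be a divisor of $b$ that is totally positive if $\chi$ is symplectic. If $\beta\in\calO$ satisfies $\nu(\beta)\equiv\delta\bmod nb^3R$, then there is $\gamma\in\beta+b\calO$ with $\nu(\gamma)=\delta$.
\end{lemma}

Let $\eta_1,\ldots,\eta_l\in R^\times$ be the norms from $\Q(\zeta)$ to $K$ of the units $(1-\xi^a)/(1-\xi)$, where $\xi\neq1$ is a power of $\zeta$ and $1\leq a\leq h$ is coprime to $h$. We have $l\leq h^2$, and this list can be computed in polynomial time. For $k\in\Z^l$ we write $\eta^k=\eta_1^{k_1}\cdots\eta_l^{k_l}$.

\begin{lemma}\label{lemUnits}
Every non-zero $\delta\in R$ can be written as $\delta=\delta_0\eta^{2k}$, where $k\in\Z^l$ and the coordinates of $\delta_0\in R$ in the power basis of $\Z[\zeta]$ have bit size polynomial in $h$ and $\log|\Nm_{K/\Q}(\delta)|$.
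\end{lemma}

\subsection{Certificates}

\begin{proposition}\label{propIso}
The following problem is in \NP. The input consists of the multiplication table of $H$, lattices $L$ and $A$ of equal rank, a multiple $q\geq2$ of $h$, and $u\in\Hom_H(L,A)$. The question is whether $u+q\Hom_H(L,A)$ contains an isomorphism.
\end{proposition}

\begin{proof}
Let $\Delta=|\det u|$. If $\Delta=0$, then $u$ is not invertible modulo $q$ and the answer is negative. We therefore assume that $uL$ has finite index $\Delta$ in $A$.

The character table of $H$ can be computed in polynomial time \cite{BR}. Hence so can, for each $\chi$, the objects $\eps_\chi$, $\calO$, $R$ and $n$ of Section~\ref{secEnd}, and the indicator of $\chi$. The reduced trace of $\gamma\in D$ is its trace on the $\chi$-homogeneous component of $\Q(\zeta)\otimes A$, divided by $\chi(1)$. Thus Newton's identities allow us to evaluate $\nu$ in polynomial time. Total positivity in a totally real field can be read off from the signs of the coefficients of the characteristic polynomial.

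\smallskip\noindent\textbf{Reduction to endomorphisms.}
We claim that the answer is positive if and only if there is $\gamma$ with
\begin{equation}\label{eqGamma}
\gamma\in1+q\End_H(A),\qquad\gamma A\leq uL,\qquad|\det\gamma|=\Delta.
\end{equation}
If $w=u+qv$ is an isomorphism, then $\gamma=uw^{-1}=1-qvw^{-1}$ satisfies \eqref{eqGamma}. Conversely, \eqref{eqGamma} implies $\gamma A=uL$. Hence $w=\gamma^{-1}u$ is an isomorphism $L\to A$, and $u-w=(\gamma-1)w$ lies in $q\Hom_H(L,A)$.

\smallskip\noindent\textbf{Reduction to one component.}
Let $\eps_1,\ldots,\eps_t$ be the primitive central idempotents of $\Q H$ that do not annihilate $A$, let $\calO_i=\eps_i\End_H(A)$, and set $b=q^2\Delta$. The first part of the certificate is a small $\beta\in1+q\End_H(A)$ with $\beta A\leq uL$, together with a factorisation $\Delta=\Delta_1\cdots\Delta_t$ into positive integers. The second part certifies, for each $i$, that
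\begin{equation}\label{eqComp}
\text{there is $\gamma_i\in\eps_i\beta+b\calO_i$ with $|\det\gamma_i|=\Delta_i$,}
\end{equation}
where the determinant is taken on $\eps_i\Q A$.

Suppose \eqref{eqComp} holds for all $i$. Since $q\calO_i\subseteq\End_H(A)$, the sum $\gamma=\gamma_1+\cdots+\gamma_t$ lies in $\beta+q\Delta\End_H(A)$. Since $\Delta A\leq uL$, it satisfies \eqref{eqGamma}. Conversely, given $\gamma$ as in \eqref{eqGamma}, we take $\gamma_i=\eps_i\gamma$ and $\Delta_i=|\det\gamma_i|$, and obtain $\beta$ by reducing the coordinates of $\gamma$ modulo $b$ in a small basis of $\End_H(A)$.

It remains to certify \eqref{eqComp} for one $i$. We use the notation of Section~\ref{secEnd} with $\eps_\chi=\eps_i$ and $\calO=\calO_i$, and set $c=nb^3$. The class of $\eta^k$ modulo $cR$ does not change if we reduce the entries of $k$ modulo $|(R/cR)^\times|\leq c^h$. After this reduction $k$ is small and non-negative, and the class of $\eta^k$ can be computed in polynomial time by repeated squaring.

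\smallskip\noindent\textbf{The non-exceptional case.}
The certificate consists of small elements $\beta'\in\eps_i\beta+b\calO$, $\delta_0\in R$ and $k\in\Z_{\geq0}^l$. The verifier checks that $\delta_0$ is totally positive if $\chi$ is symplectic, and that
\[
|\Nm_{K/\Q}(\delta_0)|^{\chi(1)}=\Delta_i\quad\text{and}\quad\nu(\beta')\equiv\delta_0\eta^{2k}\bmod cR.
\]
Suppose these checks succeed, and let $\delta=\delta_0\eta^{2k}$. This element divides its norm, hence it divides $b$, and it is totally positive if $\chi$ is symplectic. Lemma~\ref{lemNorm} yields $\gamma_i\in\beta'+b\calO$ with $\nu(\gamma_i)=\delta$, and \eqref{eqDet} proves \eqref{eqComp}.

Conversely, let $\gamma_i$ be as in \eqref{eqComp}. By \eqref{eqDet} and Lemma~\ref{lemUnits}, we have $\nu(\gamma_i)=\delta_0\eta^{2k}$ with $\delta_0$ small. Theorem~\ref{thmEichler}a) gives the positivity condition. Reducing $k$ as above, and reducing $\gamma_i$ modulo $c\calO$ to obtain $\beta'$, yields a valid certificate.

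\smallskip\noindent\textbf{The exceptional case.}
The certificate consists of small elements $\gamma_0\in h^{-1}\calO$ and $k\in\Z_{\geq0}^l$. The verifier checks that
\[
|\det\gamma_0|=\Delta_i\quad\text{and}\quad\eta^k\gamma_0\in\eps_i\beta+b\calO.
\]
The second condition depends only on $\eta^k$ modulo $cR$, because $b^3R\gamma_0=b(bR)(b\gamma_0)\subseteq b\calO$. It can therefore be checked in polynomial time. If both conditions hold, then $\gamma_i=\eta^k\gamma_0$ satisfies \eqref{eqComp}, since units of $R$ have determinant $\pm1$.

Conversely, let $\gamma_i$ be as in \eqref{eqComp}, and again write $\nu(\gamma_i)=\delta_0\eta^{2k}$ with $\delta_0$ small. Then $\gamma_0=\eta^{-k}\gamma_i$ lies in $R\calO\subseteq h^{-1}\calO$, and $\nu(\gamma_0)=\delta_0$ because $n=2$. Since $D$ is totally definite, $\Tr_{K/\Q}\circ\,\nu$ is a positive definite quadratic form on $D$. It has small integer coefficients in our basis of $\calO$, so the reciprocal of its least eigenvalue is at most exponential in a polynomial of the input size. Its value at $\gamma_0$ is small, and hence so are the coordinates of $\gamma_0$. Reducing $k$ as above yields a valid certificate.
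\end{proof}

\section{The algorithm: lifting to a virtually abelian target}\label{secAlg}

\noindent We now combine the results of the previous sections.

\begin{proof}[Proof of Theorem~\ref{thmNP}]
Every epimorphism $G\to E$ is a lift of an epimorphism $\varphi\colon G\to H$. By Lemma~\ref{lemLifts} and Theorem~\ref{thmCrit}, the group $G$ maps onto $E$ if and only if there are such a $\varphi$ and a map $f\in\calC_\varphi$ that satisfies (i) and (ii). We may reduce the coordinates of $f$ modulo $m^2$ in a small basis of $\Hom_H(L,A)$, so $f$ can be chosen small. The verifier proceeds as follows.
\begin{enumerate}
\item Read the images in $H$ of the generators of $G$, and check that they define an epimorphism $\varphi$.
\item Compute $L$, $\eps$, $\eps L$ and $\eps A$.
\item Read $f$, and check that $f\in\calC_\varphi$ and $f(L)+mA=A$.
\item Read and check a certificate as in Proposition~\ref{propIso} for $u=f_\eps$ and $q=m^2$.
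\end{enumerate}
Each step takes polynomial time, so the problem is in \NP. It is \NP-hard already for a fixed target, by \cite{KS} or by Theorem~\ref{thmHard}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDec}]
Extension data can be enumerated, and they yield finite presentations of the groups they describe. Isomorphisms between finitely presented groups can also be enumerated. Running these enumerations in parallel, we eventually find extension data for $E$, together with an isomorphism. Now Theorem~\ref{thmNP} decides whether $G$ maps onto $E$, by trying all certificates. If it does, we enumerate the $e$-tuples in $E$ until we find one that satisfies the relators of $G$, maps to a generating tuple of $H$, and passes the test in Lemma~\ref{lemLifts}a).
\end{proof}

\begin{remark}
For Theorem~\ref{thmDec} alone, Section~\ref{secIso} can be replaced by the algorithms of \cite{GS}. These decide simultaneous conjugacy in $\GL_n(\Z)$ and compute generators of centralisers. One can therefore find an isomorphism $\eps L\to\eps A$, if there is one, and generators for the automorphism group of $\eps A$. An orbit computation then lists the classes of all isomorphisms modulo $m^2\Hom_H(\eps L,\eps A)$.
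\end{remark}

\section{Hardness for a fixed target}\label{secHard}

\noindent This section is independent of the previous ones. We reduce from positive one-in-three satisfiability, which is \NP-complete \cite[Problem~LO4]{GJ}. An instance consists of a finite set $Y$ and a non-empty family of $3$-element subsets of $Y$, called \emph{clauses}. A \emph{solution} is a subset of $Y$ that meets every clause in exactly one element. We call a subset of $Y$ \emph{overfull} if it contains two elements of some clause. Thus, if there is no solution, then every set that meets all clauses is overfull.

\subsection{Targets with a non-abelian finite quotient}
Our first reduction uses no relations of the target, and it produces a wide gap between the two outcomes.

\begin{proposition}\label{propGap}
Fix $k\geq2$ and $n\geq1$. From an instance one can construct in polynomial time a finite presentation of a group $G$ with the following properties.
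\begin{enumerate}
\item[a)] If the instance has a solution, then $G$ maps onto the free group of rank $k$.
\item[b)] Otherwise, every homomorphism $G\to\GL_n(\mathbb{F})$, for any field $\mathbb{F}$, has abelian image.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $r=n^2+1$ and $d=2r$, and let $\Sigma$ be a basis of the free group of rank $k$. The group $G$ has generators $s_T$, where $s\in\Sigma$ and $T\subseteq Y$ with $|T|\leq d$. Its relations are, for all $s,t\in\Sigma$,
\begin{align}
[s_I,t_J]&=[s_{I'},t_{J'}]&&\text{if $I\cup J=I'\cup J'$,}\label{R1}\\
[s_I,t_J]&=1&&\text{if $I\cup J$ is overfull,}\label{R2}\\
s_T&=s_{T\cup\{x\}}\,s_{T\cup\{y\}}\,s_{T\cup\{z\}}&&\text{if $|T|<d$ and $\{x,y,z\}$ is a clause.}\label{R3}
\end{align}
Since $k$ and $d$ are fixed, this presentation can be written down in polynomial time.

a) Given a solution $Y_0$, map $s_T$ to $s$ if $T\subseteq Y_0$, and to $1$ otherwise. This respects all relations, and $s_\emptyset$ is mapped to $s$.

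b) Call a family of pairs $(a_i,b_i)$ in $\GL_n(\mathbb{F})$ \emph{independent} if $a_i$ commutes with $b_j$ exactly when $i\neq j$. Applying the linear maps $a\mapsto ab_j-b_ja$ shows that the matrices $a_i$ are then linearly independent. Hence an independent family has fewer than $r$ members.

Assume that there is no solution and that $\rho\colon G\to\GL_n(\mathbb{F})$ has non-abelian image. Call $T\subseteq Y$ \emph{live} if $\rho([s_I,t_J])\neq1$ for some generators $s_I$ and $t_J$ with $I\cup J=T$. Live sets exist. Let $T_0$ be one of least size $\tau\leq2d$, with witnesses $s,t\in\Sigma$. Consider the pairs
\[
\bigl(\rho(s_I),\,\rho(t_{T_0\setminus I})\bigr),\qquad I\subseteq T_0,\quad|I|=\lfloor\tau/2\rfloor.
\]
By \eqref{R1}, the two entries of a pair do not commute. If $I\neq J$ are two of these subsets, then $I\cup(T_0\setminus J)$ is a proper subset of $T_0$, so it is not live. The family is therefore independent, and $\tau\leq\binom{\tau}{\lfloor\tau/2\rfloor}<r$.

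For $|T|\leq d$, let $G_T=\langle\rho(s_T):s\in\Sigma\rangle$. By \eqref{R1}, the set $T$ is live if and only if $G_T$ is non-abelian. Let $T$ be live with $|T|<d$, and let $\{x,y,z\}$ be a clause. The groups $G_{T\cup\{x\}}$, $G_{T\cup\{y\}}$ and $G_{T\cup\{z\}}$ centralise each other by \eqref{R2}, and their product contains $G_T$ by \eqref{R3}. Hence one of them is non-abelian. This shows that the set of all $x\in Y$ for which $T\cup\{x\}$ is live meets every clause, so it is overfull. In other words, there are distinct elements $x,y$ of one clause such that $T\cup\{x\}$ and $T\cup\{y\}$ are both live.

Since $\tau+r<d$, we can apply this $r$ times, starting with $T_0$. We obtain live sets
\[
P_i=T_{i-1}\cup\{x_i\}\quad\text{and}\quad T_i=T_{i-1}\cup\{y_i\}\qquad(1\leq i\leq r),
\]
where each $\{x_i,y_i\}$ is overfull. If $i<j$, then $P_i\cup P_j$ contains $x_i$ and $y_i$. By \eqref{R2}, the non-abelian groups $G_{P_1},\ldots,G_{P_r}$ centralise each other. Choosing a non-commuting pair in each of them gives an independent family with $r$ members, a contradiction.
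\end{proof}

\subsection{Targets with perfect derived subgroup}

\begin{proposition}\label{propPerfect}
Fix a finitely generated group $E$ with $E'=E''$. From an instance one can construct in polynomial time a finite presentation of a group $G$ that maps onto $E$ if the instance has a solution, and is a solvable group otherwise.
\end{proposition}

\begin{proof}
Let $\Sigma$ be a finite generating set of $E$ that is closed under inversion. Let $\Phi$ be the free group on symbols $s_0,s_1,s_2$ for $s\in\Sigma$, and let $\theta\colon\Phi\to E$ map each $s_i$ to $s$. For $i\in\{1,2\}$, let $\Phi_i$ be generated by the conjugates of the commutators $[s_0,t_i]$, where $s,t\in\Sigma$, under the subgroup $\langle s_0:s\in\Sigma\rangle$. Then $\theta(\Phi_1)=\theta(\Phi_2)=E'$. Since $E'$ is perfect, every $g\in E'$ has a preimage $W_g\in[\Phi_1,\Phi_2]$. We use only finitely many of these words, and they do not depend on the instance.

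The group $G$ has generators $s_x$ for $s\in\Sigma$ and $x\in Y$. Let $W_g(x,y,z)$ arise from $W_g$ by substituting $s_x,s_y,s_z$ for $s_0,s_1,s_2$. Let $N_x$ be the subgroup generated by the elements $s_x$ and $[s_x,t_y]$, where $s,t\in\Sigma$ and $y\in Y$; note that it contains $W_g(x,y,z)$. For all $s,t,u\in\Sigma$ and $x,y,z\in Y$ we impose the following relations:
\begin{enumerate}
\item $(s^{-1})_x=(s_x)^{-1}$;
\item $[[s_x,t_y],u_z]=W_{[[s,t],u]}(x,y,z)$;
\item $[s_y,t_z]=\prod_{v\in C}W_{[s,t]}(v,y,z)$ for every clause $C$, with the factors in some fixed order;
\item if $\{x,y\}$ is overfull, then the listed generators of $N_x$ commute with those of $N_y$.
\end{enumerate}
This presentation can be written down in polynomial time.

Given a solution $Y_0$, map $s_x$ to $s$ if $x\in Y_0$, and to $1$ otherwise. Then $W_g(x,y,z)$ is mapped to $g$ if $x,y,z\in Y_0$. In all other cases it is mapped to $1$, since the substitution then kills $\Phi_1$ or $\Phi_2$. Hence all relations are respected. Since $Y_0\neq\emptyset$, we obtain an epimorphism $G\to E$.

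Now assume that there is no solution. By (1), the elements $u_z$ generate $G$ as a monoid. The identity $b^{-1}ab=a[a,b]$ and (2) therefore show that each $N_x$ is normal in $G$. By (3), we have $G'\leq\prod_{x\in C}N_x$ for every clause $C$. Let $C_1,\ldots,C_l$ be the clauses. Normal subgroups $U,V,W$ satisfy $[UV,W]=[U,W][V,W]$ and $[U,W]\leq U\cap W$. Hence the $l$-th term of the lower central series of $G'$ is contained in the product of the normal subgroups
\[
N_{x_1}\cap\cdots\cap N_{x_l},\qquad(x_1,\ldots,x_l)\in C_1\times\cdots\times C_l.
\]
Each set $\{x_1,\ldots,x_l\}$ is overfull, so each of these intersections is abelian by (4). A product of finitely many abelian normal subgroups is solvable, and it follows that $G$ is solvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmHard}]
Let $E$ be generated by $k\geq2$ elements. If $E$ has a non-abelian quotient of finite order $n$, then this quotient embeds in $\GL_n(\Q)$. Thus the group $G$ of Proposition~\ref{propGap} maps onto $E$ if and only if the instance has a solution.

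Otherwise, all finite quotients of $E$ are abelian. Finitely generated metabelian groups are residually finite \cite{Hall}, so $E/E''$ is abelian. Hence $E'=E''\neq1$. In particular, $E$ is not solvable, and Proposition~\ref{propPerfect} gives the required reduction.
\end{proof}

\section{Examples and scope}

\noindent The bound in Theorem~\ref{thmNP} refers to extension data; we claim no time bound for obtaining these from an arbitrary presentation. We conclude with two examples. The first is classical, and shows that the answer to the epimorphism problem is not determined by finite quotients.

\begin{example}
Let $H$ be cyclic of order $23$, acting on $\Z[\zeta]$ by multiplication with powers of $\zeta$. Let $A$ be a non-principal ideal of $\Z[\zeta]$, and set $G=\Z[\zeta]\rtimes H$ and $E=A\rtimes H$. Since $A/kA\cong\Z[\zeta]/k\Z[\zeta]$ for all $k\geq1$, these groups have the same finite quotients. They have the same Hirsch length, and $G$ has no non-trivial finite normal subgroup, so an epimorphism $G\to E$ would be an isomorphism. Restricting it to the Fitting subgroups would show that $A$ is principal. Thus no epimorphism exists.
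\end{example}

The second example shows what an extension of Theorem~\ref{thmDec} to even one further nilpotent target would entail. As in \cite{Rem}, commutators encode multiplication.

\begin{example}
Let $E=\langle x,y\rangle$ be the integral Heisenberg group. Given finitely many integral quadratic forms $\sum c_{ij}X_iX_j$ in $n$ variables, let $G$ be generated by $x_1,y_1,\ldots,x_n,y_n$, subject to
\[
[x_i,x_j]=[y_i,y_j]=1,\qquad[x_i,y_j]=[x_j,y_i],
\]
and one relation $\prod[x_i,y_j]^{c_{ij}}=1$ for each form. A primitive common zero $a\in\Z^n$ defines an epimorphism via $x_i\mapsto x^{a_i}$ and $y_i\mapsto y^{a_i}$. Conversely, under an epimorphism the commutators $[x_i,y_j]$ yield a non-zero symmetric matrix over $E'\cong\Z$. This matrix has rank $1$, because the images of the $x_i$ in $E/E'\cong\Z^2$ lie on a line. It is thus a rational multiple of $(a_ia_j)$ for some non-zero $a\in\Q^n$, and $a$ is a common zero of the forms. Every projective variety is isomorphic to an intersection of quadrics, so an algorithm for $\Epi(E)$ would decide whether a projective variety over $\Q$ has a rational point.
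\end{example}

\appendix

\section{Proofs of two number-theoretic lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{lemNorm}]
By Theorem~\ref{thmEichler}a), there is $\alpha\in D^\times$ with $\nu(\alpha)=\delta$. We first find, for every prime $p$, an element $\gamma_p\in\beta+b\calO_p$ of reduced norm $\delta$.

If $p\nmid b$, then $\beta+b\calO_p=\calO_p$ and $\delta\in R_p^\times=\nu(\calO_p^\times)$, so $\gamma_p$ exists. For all but finitely many $p$ we can take $\gamma_p=\alpha$.

Now let $p\mid b$. Since $\delta$ divides $b$, we have $\nu(\beta)/\delta\in1+nb^2R$. Since $p^2\mid b^2$, the $p$-adic logarithm is an isomorphism $1+b^2R_p\to b^2R_p$ that maps $1+nb^2R_p$ onto $nb^2R_p$. Hence $\delta/\nu(\beta)=z^n$ for some $z\in1+b^2R_p$. The element $\gamma_p=z\beta$ has reduced norm $\delta$, and it lies in $\beta+b\calO_p$ because $bR\subseteq\calO$.

Consider the finite adeles $(y_p)$ of $D$ of reduced norm $1$ that satisfy $\alpha y_p\in\beta+b\calO_p$ for all $p$. They form an open subset of the group of finite adeles of reduced norm $1$, and this subset contains $(\alpha^{-1}\gamma_p)$. By Theorem~\ref{thmEichler}b), it contains some $y\in D$. Then $\gamma=\alpha y$ has reduced norm $\delta$ and lies in $\beta+b\calO$.
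\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemUnits}]
By Ramachandra's Theorem \cite[Theorem~8.3]{Wa}, the units $(1-\xi^a)/(1-\xi)$ generate a subgroup of finite index in $\Z[\zeta]^\times$. Taking norms, $\eta_1,\ldots,\eta_l$ generate a subgroup of finite index in $R^\times$. Each $(1-\xi^a)/(1-\xi)$ is a sum of at most $h$ roots of unity, and so is its inverse. Hence $\bigl|\log|\sigma(\eta_j)|\bigr|\leq h\log h$ for every embedding $\sigma\colon K\to\C$.

Let $\Delta=|\Nm_{K/\Q}(\delta)|$. By Dirichlet's Unit Theorem, there are real numbers $t_j$ such that
\[
\log|\sigma(\delta)|=\frac{\log\Delta}{[K:\Q]}+\sum\nolimits_{j=1}^l2t_j\log|\sigma(\eta_j)|
\]
for all $\sigma$. Let $k_j$ be an integer nearest to $t_j$, and set $\delta_0=\delta\eta^{-2k}$. Since $l\leq h^2$, every conjugate of $\delta_0$ has absolute value at most $\Delta h^{h^3}$. The integers $\Tr_{\Q(\zeta)/\Q}(\delta_0\zeta^i)$ therefore have the required bit size. They determine the coordinates of $\delta_0$ through a non-singular integer linear system whose dimension and coefficients are bounded by $h$ in absolute value. The claim follows from Cramer's rule.
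\end{proof}

\end{document}
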